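\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\imag}{\operatorname{Im}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\dive}{\operatorname{div}}

\title{Global Wellposedness of the Planar Cubic NLS with Non-Decaying Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the defocusing cubic nonlinear Schr\"odinger equation on $\R^2$ with smooth bounded data. We prove that the lifespan in the modulation space $M^s_{\infty,1}$ is unchanged by any perturbation, however large, whose mass in balls of radius $R$ is $O(R^\alpha)$ with $\alpha<2$. The solution is global for data glued from finitely many periodic or one-dimensional profiles, with arbitrary values on a set of dimension less than two. The proof rests on a smoothing estimate for fast waves which cross a slowly moving energy density. The endpoint $\alpha=2$, which would contain all smooth bounded data, remains open.
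\end{abstract}

\maketitle

\section{Introduction}

For initial data which do not decay, the conservation laws of the defocusing cubic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{eq:NLS}
\begin{cases} iu_t+\Delta u=|u|^2u,\\ u(0)=u_0,\end{cases}
\end{equation}
give no direct information, because mass and energy are infinite. Since the speed of propagation is unbounded, energy might arrive from infinity in finite time. In this paper we study this problem in the plane, for data in the modulation spaces $M^s_{\infty,1}(\R^2)$.

These spaces contain $C^\infty_b$, and \eqref{eq:NLS} is locally wellposed in them \cite{BO}. On the line, Klaus \cite{Klaus1} obtained global solutions in $M^s_{p,q}$ for $p<\infty$ and large $s$, and asked whether $p=\infty$ can be reached. This was answered recently by Kotani--Wang--Xu--Zhang \cite{KWXZ} in $M^5_{\infty,1}(\R)$ and by Klaus \cite{Klaus2} in $M_{\infty,1}(\R)$. Both proofs depend on complete integrability, which is not available in two dimensions.

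Call a function $f$ on $\R^2$ \emph{$\alpha$-sparse} if
\begin{equation}\label{eq:sparse}
\sup_{x_0\in\R^2}\int_{B(x_0,R)}|f|^2\,dx\le CR^\alpha\qquad\text{for all }R\ge1.
\end{equation}
Every bounded function is $2$-sparse. We prove the following (see Theorem \ref{thm:main} and its corollaries): \emph{If $\alpha<2$ and $s$ is large enough, then two data in $M^s_{\infty,1}(\R^2)$ with $\alpha$-sparse difference have the same maximal time of existence. The solution is global whenever, up to an $\alpha$-sparse function, $u_0$ is glued along a set of dimension $\alpha$ from finitely many smooth profiles, each of which is doubly periodic or depends on one variable.} No smallness is required. Examples are
\[
u_0(x)=\tanh(x_2)\big(\cos x_1+\cos(\sqrt2x_1)\big),
\]
data with unrelated periodic patterns in different sectors, and data which are arbitrary near an unbounded Sierpi\'nski carpet and constant elsewhere.

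To our knowledge, the deterministic global theory for large data in the plane has so far used a finite conserved or relative quantity. This is the mass in Dodson's theorem \cite{Dodson}, the energy per cell for periodic data \cite{BGT}, and the energy relative to a constant background in the work of B\'ethuel--Saut, G\'erard and Gallo \cite{BS,Gerard,Gallo}. The relative Hamiltonians used on the line in \cite{DSS2,KK,Klaus1,KWXZ} are finite as well. Finite relative mass and energy correspond to $\alpha=0$. Here they may grow like any power of $R$ below the area.

The exponent $2$ is critical in the following heuristic sense. A wave of frequency $N$ needs an energy of size $N^2$ to behave nonlinearly. In unit time, waves of this frequency can collect energy from a ball of radius $N$, which contains $N^\alpha$. The same borderline appears for infinite particle systems in the plane \cite{FD}. We cover the whole subcritical range, but not $\alpha=2$. In particular, we do not treat general two-dimensional quasi-periodic data.

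The main task is to show that an energy $\mathcal E$ cannot produce frequencies much larger than $\mathcal E^{1/2}$, even if the mass is huge and the time is long. Strichartz estimates are poorly suited to this, because the low frequencies can act as a system of lenses and refocus a fast wave many times. We instead allow the waves to bend and bound the total bending. Under such a bound we prove, after scaling and up to a small loss,
\begin{equation}\label{eq:key}
\iint e^{3/4}|f|^2\,dx\,dt\lesssim \|e\|_{L^\infty_tL^1_x}^{3/4}\|f\|^2_{L^\infty_tL^2_x}
\end{equation}
for a wave $f$ of frequency one and any density $e$ which is transported at small speed (Proposition \ref{prop:key}). The exponent $3/4$ is the one the equation requires. The force $|u||\nabla u|$ is bounded by $(|\nabla u|^2+|u|^4)^{3/4}$, so \eqref{eq:key} in turn controls the bending.

Several ingredients have predecessors. Hernandez \cite{Hernandez} derived a decomposition of free waves into Lipschitz tubes from local mass conservation, and Lemma \ref{lem:curves} is a form of Smirnov's decomposition \cite{Smirnov}. The induction on scales in Lemma \ref{lem:restriction} is in the spirit of Guth \cite{Guth}. The counting of directions in Proposition \ref{prop:key} is related to the bush arguments of Wolff and Tao \cite{Wolff,Tao}. For bilinear estimates obtained from conservation laws see \cite{PV,IT}. We also use a normal form \cite{Shatah}, the energy of a frequency truncation \cite{CKSTT}, and an induction on frequency which resembles the long-time Strichartz estimates of \cite{Dodson}.

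Section \ref{sec:prelim} collects the local theory and the local conservation laws. Section \ref{sec:waves} contains the spacetime estimates, which do not refer to NLS. In Section \ref{sec:induction} we apply them to a single dyadic frequency, and Section \ref{sec:gwp} deduces the global results.

\section{Modulation Spaces and Conservation Laws}\label{sec:prelim}

We write $\LL=i\partial_t+\Delta$, $\NN(u)=|u|^2u$ and $f^y=f(\cdot+y)$. Convolutions and Fourier supports refer to the space variable unless we say otherwise. Let $P_{\le K}$ have symbol $\chi(\xi/K)$, where $\chi$ is smooth, real and radial, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $P_{>K}=1-P_{\le K}$ and $P_K=P_{\le K}-P_{\le K/2}$.

Fix a smooth $\chi_0$ supported in $[-1,1]^2$ whose integer translates sum to one. The isometric decomposition at scale $\mu$ is $f=\sum_{\vt\in\mu\Z^2}f_\vt$, where $f_\vt=\square_\vt f$ and $\square_\vt$ has symbol $\chi_0((\xi-\vt)/\mu)$. With $\mu=1$ it defines
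\[
\|f\|_{M^s_{\infty,1}}=\sum_{k\in\Z^2}\langle k\rangle^s\|\square_kf\|_{L^\infty},
\]
and $C_b^{k+3}\subset M^k_{\infty,1}\subset C^k_b$. For the next lemma see \cite{BO} and \cite[Sections 3 and 5.2]{Klaus1}; the arguments do not depend on the dimension.

\begin{lemma}\label{lem:local}
Let $s\ge0$ and $u_0\in M^s_{\infty,1}$. Then \eqref{eq:NLS} has a unique maximal solution $u\in C([0,T^*),M^s_{\infty,1})$, and on compact time intervals it depends locally Lipschitz continuously on $u_0$. If $T^*=T^*(u_0)$ is finite, then $\|u(t)\|_{M^0_{\infty,1}}$ is unbounded as $t\to T^*$.
\end{lemma}

Fix $\phi\sim\langle x\rangle^{-10}$ with $\int\phi=1$ and Fourier support in $B(0,1)$. One obtains such a function by convolving $\langle x\rangle^{-10}$ with a nonnegative band-limited Schwartz function. Let $\phi_\mu=\mu^2\phi(\mu\,\cdot)$ and $A_\mu f=(\phi_\mu*|f|^2)^{1/2}$. We have $\phi_\mu*\phi_m\sim\phi_m$ for $m\le\mu$. The function $\phi_\mu*|f|$ is \emph{constant at scale $1/\mu$}, meaning that its values at points within distance $1/\mu$ are comparable. If $f$ has Fourier support in $B(\xi_0,C\mu)$, then
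\begin{equation}\label{eq:bernstein}
|f|+\mu^{-1}|(\nabla-i\xi_0)f|\lesssim\phi_\mu*|f|,
\end{equation}
and by Jensen's inequality the same holds for powers. For arbitrary $f$,
\begin{equation}\label{eq:bessel}
\sum_{\vt\in\mu\Z^2}|f_\vt(x)|^2\lesssim\int\mu^2\langle\mu y\rangle^{-40}|f(x-y)|^2\,dy\lesssim A_\mu f(x)^2.
\end{equation}
Indeed, if $k_\mu$ is the kernel of $\square_0$, then the numbers $f_\vt(x)$ are the Fourier coefficients of the periodization of $k_\mu(y)f(x-y)$, and Parseval's identity applies.

For a scalar or vector valued $U(t,x)$ and $\vt\in\mu\Z^2$ put
\[
\rho_\vt=\phi_\mu*|U_\vt|^2,\qquad j_\vt=2\phi_\mu*\imag(\bar U_\vt\nabla U_\vt).
\]
Local mass conservation and \eqref{eq:bernstein} give, with an absolute constant $C$,
\begin{equation}\label{eq:mass}
\partial_t\rho_\vt+\dive j_\vt=2\phi_\mu*\imag(\bar U_\vt\LL U_\vt),\qquad|j_\vt-2\vt\rho_\vt|\le C\mu\rho_\vt .
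\end{equation}
The next identity is the local form of the relative Hamiltonian in \cite{KK,Klaus1}.

\begin{lemma}\label{lem:energy}
Given $b$ and $z$, let $W=\NN(b+z)-\NN(b)$, $Z=\Delta z-W$ and
\[
\Phi=\tfrac12\big(|b+z|^2-|b|^2\big)^2+|b|^2|z|^2\sim|z|^4+|b|^2|z|^2 .
\]
If $\LL z=W+F$, then, with $Y=2b|z|^2+\bar bz^2+|z|^2z$,
\[
\partial_t\big(|\nabla z|^2+\Phi\big)+2\dive\imag(Z\nabla\bar z)=2\imag\big(\nabla\bar z\cdot\nabla F+\bar WF\big)+2\real(\bar Yb_t).
\]
\end{lemma}
\begin{proof}
We have $\Phi=\frac12|b+z|^4-\frac12|b|^4-2|b|^2\real(\bar bz)$, hence $\partial_t\Phi=2\real(\bar Wz_t+\bar Yb_t)$. Insert $z_t=i(Z-F)$ here and in $\partial_t|\nabla z|^2$. The terms containing $Z$ add up to $-2\dive\imag(Z\nabla\bar z)+2\imag|Z|^2$.
\end{proof}

A density which satisfies a conservation law is a superposition of curves.

\begin{lemma}\label{lem:curves}
Let $I=[t_0,t_1]$. Let $\rho>0$ be $C^1$, let $j,\nabla j,S$ be continuous, and assume
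\[
\partial_t\rho+\dive j=S,\qquad|j-c\rho|\le d\rho\qquad\text{on }I\times\R^2,
\]
where $c\in\R^2$ and $(|c|+d)|I|\le R$. There is a measure $\nu$ on pairs $(\gamma,I_\gamma)$, consisting of a curve $\gamma:I\to\R^2$ with $|\dot\gamma-c|\le d$ and a relatively open interval $I_\gamma\subset I$, such that
\begin{gather*}
\rho(t,x)\,dx=\int1_{I_\gamma}(t)\,\delta_{\gamma(t)}\,d\nu\qquad\text{for all }t\in I,\\
\nu\{\gamma\text{ meets }B(x_0,R)\}\le\int_{B(x_0,2R)}\rho(t_0)+\iint_{I\times B(x_0,2R)}|S|\qquad\text{for all }x_0.
\end{gather*}
\end{lemma}
\begin{proof}
Let $X(t,y)$ be the flow of $j/\rho$ starting at $t_0$. The function $m_y(t)=\rho(t,X)\det D_yX$ satisfies $\dot m_y=S(t,X)\det D_yX$. For $y\in\R^2$ and $l>0$, pair the curve $X(\cdot,y)$ with each component of $\{t:m_y(t)>l\}$. Let $\nu$ be $dy\,dl$ times the counting measure on these components. The first assertion is the layer cake formula. The second holds because the integral over $l$ of the number of components is at most $m_y(t_0)+\int_I|\dot m_y|$.
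\end{proof}

\section{Spacetime Estimates via Lipschitz Curves}\label{sec:waves}

In this section and the next, $0<\eps<1/10$ is fixed, $N$ is a large dyadic number, and
\[
H=N^\eps,\qquad R=N^{2+2\eps}.
\]
All time intervals $I$ have length $O(N^2)$ and all frequencies are $O(H)$. The curves of Lemma \ref{lem:curves} therefore travel much less than $R$. We use the translation invariant norms
\[
\|f\|_{L^p_R}=\sup_{x_0}\|f\|_{L^p(B(x_0,R))},\qquad[F]=[F]_I=\sup_{x_0}\iint_{I\times B(x_0,R)}|F|.
\]
Constants in $\lesssim$ may depend on $\eps$ and other fixed parameters, but not on $N$, on the mass parameter $M$ below, on $I$, on translations, or on variable dyadic scales. We write $A\lessapprox B$ if $A\lesssim H^CB$ with an \emph{absolute} exponent $C$. Thus $\log N\lessapprox1$. The letter $\sigma$ denotes a probability measure. To apply Lemma \ref{lem:curves} to a nonnegative density we tacitly add a positive constant, so small that it affects no estimate.

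\subsection{Restriction to a slow curve}

Let $\xi_*=(1,0)$. For a small $\kappa>0$ with $1/\kappa\in\mathbb N$, define the norm
\[
\|g\|_*^2=\sup_{|\dot q|\le\kappa}\int_\R|(e^{it\Delta}g)(q(t))|^2\,dt .
\]

\begin{lemma}\label{lem:restriction}
The following holds if $\kappa=\kappa(\eps)$ is small enough. Let $\tau>0$, and let $\hat g$ vanish outside a set $\mathcal C\subset B(\xi_*,\kappa)$ such that
\begin{equation}\label{eq:chain}
|\xi-\xi'|\le\big||\xi|^2-|\xi'|^2\big|+\tau\qquad\text{for all }\xi,\xi'\in\mathcal C .
\end{equation}
Then $\|g\|_*^2\lesssim\tau^{1-\eps}\|g\|_{L^2}^2$. In particular, $\|g\|_*\lesssim\|g\|_{L^2}$ whenever $\hat g$ vanishes outside $B(\xi_*,\kappa)$.
\end{lemma}
\begin{proof}
Fix $q$ and let $f=e^{it\Delta}g$. For $m=\kappa,\kappa^2,\dots$ and an interval $\Theta=[km,(k+1)m)$, let $f_\Theta$ be the part of $f$ with $|\xi|^2\in\Theta$. Put
\[
S(m)=\sum_{|\Theta|=m}\iint|f_\Theta(t,x)|^2\phi_m(q(t)-x)\,dx\,dt .
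\]
Only $O(1)$ intervals of length $\kappa$ occur, so $\int|f(t,q(t))|^2dt\lesssim S(\kappa)$ by \eqref{eq:bernstein}.

First we show that $S(m)\lesssim m\|g\|_{L^2}^2$. The density $\rho=\phi_m*|f_\Theta|^2$ is conserved, and by \eqref{eq:bernstein} its current satisfies $j_1\ge(2-C\kappa)\rho$. Hence
\[
\frac d{dt}\int_{x_1>q_1(t)}\rho\,dx=\int(j_1-\dot q_1\rho)(t,q_1(t),x_2)\,dx_2\gtrsim m^{-1}\rho(t,q(t)).
\]
Integrating in $t$ and summing over $\Theta$ gives the bound.

Next we show that $S(m)\le CS(\kappa m)$ with an absolute constant $C$, provided $m'=\kappa m\ge\tau$. For fixed $x$, the weight $w(t)=\phi_m(q(t)-x)$ satisfies $w(t)\le C\langle m'(t-t')\rangle^{10}w(t')$. Therefore
\[
w(t)\sim m'\int w(t')\,|\psi(m'(t-t'))|^2\,dt'
\]
for a fixed nonzero Schwartz function $\psi$ with Fourier support in $[-1,1]$. The functions $t\mapsto\psi(m'(t-t'))f_{\Theta'}(t,x)$ with $|\Theta'|=m'$ have boundedly overlapping Fourier supports in time. Thus
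\[
\int|f_\Theta|^2w\,dt\le C\sum_{\Theta'\subset\Theta}\int|f_{\Theta'}|^2w\,dt .
\]
By \eqref{eq:chain}, the Fourier support of $f_{\Theta'}$ has diameter at most $2m'$, so $|f_{\Theta'}|^2\le C\phi_{m'}*|f_{\Theta'}|^2$. Since $\phi_m*\phi_{m'}\le C\phi_{m'}$, the claim follows.

Choose $\kappa$ with $C\le\kappa^{-\eps}$. If $\kappa^{j+2}<\tau\le\kappa^{j+1}$ with $j\ge0$, then $S(\kappa)\le C^jS(\kappa^{j+1})\lesssim\tau^{1-\eps}\|g\|_{L^2}^2$. For $\tau>\kappa$ the first bound suffices.
\end{proof}

We fix this $\kappa$. Let $C_*$ be an absolute constant, larger than those in \eqref{eq:mass} and in the flux bound of Lemma \ref{lem:slow}. Let $C_1\ge10C_*/\kappa$ be dyadic, and let $C_0=2^{14}C_1$.

\subsection{Regular waves}

Let $K\le1$ be a fixed dyadic number.

\begin{definition}\label{def:regular}
A function $U=(U^1,U^2):I\times\R^2\to\C^2$ is a $K$-regular wave of mass $M$ if
\[
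\sup_{t\in I}\|U(t)\|^2_{L^2_R}+\big[|\LL U|^2\big]\lesssim M,\qquad
\Big[\sum_{\vt\in\mu\Z^2,\ |\vt|\ge K/2}|\imag(\bar U_\vt\cdot\LL U_\vt)|\Big]\lesssim\frac M\mu
\]
for all dyadic $\mu\in[1/N,K/C_0]$.
\end{definition}

The second condition expresses bounded total bending: on average, the mass changes its frequency box of size $\mu$ at most $O(1/\mu)$ times. We reserve the letter $\zeta$ for points of the coarsest lattice $(K/C_0)\Z^2$. The following lemma will be used to verify the condition.

\begin{lemma}\label{lem:leak}
Let $1/N\le\mu\le1$ and let $V$ be real valued. Then
\begin{align}
\sum_{\vt\in\mu\Z^2}|f_\vt||F_\vt|&\lessapprox\mu^{-1}A_\mu f\cdot(\phi_\mu*|F|),\label{eq:leakA}\\
\Big[\sum_{\vt\in\mu\Z^2}|\imag(\bar f_\vt(Vf)_\vt)|\Big]&\lessapprox\mu^{-1}\sup_y\big[|\nabla V||f^y|^2\big].\label{eq:leakB}
\end{align}
\end{lemma}
\begin{proof}
In \eqref{eq:leakA} there are $O(H^2/\mu^2)$ terms, and $|F_\vt|\lesssim\phi_\mu*|F|$. The Cauchy--Schwarz inequality and \eqref{eq:bessel} give the bound.

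For \eqref{eq:leakB} split $V$ into $V_0=P_{\le\mu}V$ and $O(\log N)$ pieces $V_k=P_kV$ with $k>\mu$. Since $V_0$ is real, at the point $x$ we may replace $V_0$ by $V_0-V_0(x)$. We have
\[
|V_0(x-y)-V_0(x)|\lesssim\mu^{-1}\langle\mu y\rangle^{11}(\phi_\mu*|\nabla V|)(x).
\]
By \eqref{eq:bessel}, $V_0$ contributes $O(\mu^{-1}(\phi_\mu*|\nabla V|)(A_\mu f)^2)$.

For $V_k$ decompose $f=\sum_{\theta\in k\Z^2}f_\theta$. The function $(V_kf_\theta)_\vt$ is nonzero for $O(k^2/\mu^2)$ values of $\vt$. For these, $f_\vt=\square_\vt\tilde f_\theta$, where $\tilde f_\theta$ is a sum of $O(1)$ neighbors of $f_\theta$. Arguing as for \eqref{eq:leakA}, and then applying Cauchy--Schwarz in $\theta$ inside the convolution, we get
\[
\sum_\vt|f_\vt||(V_kf)_\vt|\lesssim\frac k\mu\sum_\theta A_\mu\tilde f_\theta\cdot\big(\phi_\mu*|V_kf_\theta|\big)\lesssim\frac k\mu A_\mu f\cdot\big(\phi_\mu*(|V_k|A_kf)\big).
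\]
Now $k|V_k|\lesssim\phi_k*|\nabla V|$, and both $(A_\mu f)^2$ and $(A_kf)^2$ are averages of translates of $|f|^2$. This proves \eqref{eq:leakB}.
\end{proof}

For the rest of this section $U$ is a $K$-regular wave of mass $M$, the densities $\rho_\vt$ are those in \eqref{eq:mass}, and $v=P_{>K}(U^1-U^2)$. Then $|v_\vt|^2\lesssim\rho_\vt$, and $v_\vt=0$ unless $|\vt|\ge3K/4$. We first estimate the self-interaction of $v$.

\begin{proposition}\label{prop:self}
For all $y,y'\in\R^2$,
\[
\big[|v|^6\big]\lessapprox M^3,\qquad\big[|\nabla(v^y\overline{v^{y'}})|\,|v|^2\big]\lessapprox M^2 .
\]
\end{proposition}
\begin{proof}
Let $V=v^y\overline{v^{y'}}$ and $k_0=C_0/N$. Put $V_{k_0}=P_{\le k_0}V$, and $V_k=P_kV$ for dyadic $k>k_0$. We claim that
\begin{equation}\label{eq:bilinear}
\big[(\phi_m*|V_k|)^2\big]\lessapprox mk^{-2}M^2\qquad\text{for }k_0\le m\le k .
\end{equation}
We have $\|V_k(t)\|_{L^1_R}\lesssim M$ and $|V_k|\lesssim k^2M$. Since $|I|\lesssim N^2$, this settles the case $k=k_0$.

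For $k>k_0$ decompose at scale $\mu=\min(k,K)/C_0$ and put $g_\vt=\phi_m*(\rho_\vt^y+\rho_\vt^{y'})$. Write $\vt\sim\vt'$ if $k/4\le|\vt-\vt'|\le4k$. Each $\vt$ has $\lessapprox1$ partners, and
\[
(\phi_m*|V_k|)^2\lesssim\Big(\sum_{\vt\sim\vt'}(g_\vt g_{\vt'})^{1/2}\Big)^2\lessapprox\sum_{|\vt-\vt'|\ge k/4}g_\vt g_{\vt'} .
\]
For the last step, bound $(g_\vt g_{\vt'}g_\theta g_{\theta'})^{1/2}$ by $g_\vt g_\theta+g_{\vt'}g_{\theta'}$ if $|\vt-\theta|\ge10k$, and by $g_\vt g_{\vt'}+g_\theta g_{\theta'}$ otherwise.

Each $g_\vt$ satisfies an average of translates of \eqref{eq:mass}. Let $\nu_\vt$ be its measure from Lemma \ref{lem:curves}, restricted to the curves which meet $B(x_0,2R)$, and let $\nu=\sum\nu_\vt$. By Definition \ref{def:regular} and \eqref{eq:bessel}, $\nu$ has total mass $O(M/\mu)$, while $\nu\{t\in I_\gamma\}\lesssim M$ for every $t$. If two intervals intersect, then one of them contains all times slightly larger than the left endpoint of the other. Hence
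\[
(\nu\otimes\nu)\{I_\gamma\cap I_{\gamma'}\neq\emptyset\}\lesssim M^2/\mu .
\]
Since $g_{\vt'}$ is constant at scale $1/m$, for $x\in B(x_0,R)$ we have
\[
g_{\vt'}(t,x)\lesssim m^2\,\nu_{\vt'}\{t\in I_{\gamma'},\ |\gamma'(t)-x|\le1/m\}.
\]
Two curves with $|\vt-\vt'|\ge k/4$ stay within distance $1/m$ for a time $O(1/(mk))$. Therefore
\[
\iint_{I\times B(x_0,R)}\sum_{|\vt-\vt'|\ge k/4}g_\vt g_{\vt'}\lesssim\frac mk\cdot\frac{M^2}\mu,
\]
which proves \eqref{eq:bilinear}.

Taking $m=k$ gives $[|V_k|^2]\lessapprox M^2/k$, hence $[|V_k|^3]\lessapprox kM^3$. With $y=y'=0$, summation over $k$ proves the first assertion.

For the second, note that $|\nabla V|\lesssim\sum_kk\,\phi_k*|V_k|$, and decompose $|v|^2=\sum_m\tilde V_m$ like $V$. Let $\omega=\phi((x-x_0)/R)$. Since $\omega\tilde V_m$ has frequencies at most $4m$,
\[
\Big|\iint\omega\,(\phi_k*|V_k|)\,\tilde V_m\Big|\lesssim\big[(\phi_{\min(k,m)}*|V_k|)^2\big]^{1/2}\big[|\tilde V_m|^2\big]^{1/2}\lessapprox\frac{M^2}k .
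\]
It remains to multiply by $k$ and sum over $O(\log^2N)$ pairs $(k,m)$.
\end{proof}

\subsection{Crossing a slow density}

We now prove the precise form of \eqref{eq:key}.

\begin{proposition}\label{prop:key}
Let $e\ge0$ be constant at scale $1$, and assume that for some $|\xi_0|\lesssim H$,
\[
\partial_te+\dive q=S,\qquad|q-2\xi_0e|\le C_*Ke,\qquad\sup_{t\in I}\|e(t)\|_{L^1_R}+[S]\lesssim1 .
\]
If $|\zeta|\ge3K/4$ and $|\zeta-\xi_0|\ge C_1K$, then $[e^{3/4}\rho_\zeta]\lessapprox M$.
\end{proposition}
\begin{proof}
\emph{Step 1: Reductions.} The hypotheses are invariant under translation of $e$. So it suffices to bound the integral of $e^{3/4}|f|^2$, where $f=U_\zeta$, over a cylinder $\mathcal Z=I\times B(x_0,R)$. A Galilean transformation, a rotation and a dilation by $|\zeta-\xi_0|$ reduce the problem to $\xi_0=0$ and $\zeta=\xi_*$. They change all norms and parameters by at most a power of $H$, and we keep our notation for the transformed lattices. Now $\hat f$ is supported in $B(\xi_*,\kappa/2)$. The curves $p$ of $e$ satisfy $|\dot p|\le\kappa$. The curves $\gamma$ of all densities $\rho_\vt$ with $\vt$ near the support of $\hat f$ satisfy $|\dot\gamma-2\xi_*|\le1/2$.

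Let $\pi$ be the measure of $e$ from Lemma \ref{lem:curves}, restricted to the curves which meet $B(x_0,2R)$. We disregard the intervals $I_p$. The total mass of $\pi$ is $\lessapprox1$. Define
\[
J(t,x)=\int\frac{d\pi(p)}{1+|x-p(t)|}.
\]
On $\mathcal Z$ we have
\begin{equation}\label{eq:eJ}
e(t,x)\lesssim\pi\{|p(t)-x|\le1\}\lesssim J(t,x).
\end{equation}
Each $\gamma$ passes each $p$ with relative speed at least $1$, so $\int_IJ(t,\gamma(t))\,dt\lessapprox1$. By Lemma \ref{lem:curves}, for every $\sigma$ and every $\zeta'$ within a few lattice steps of $\zeta$,
\begin{equation}\label{eq:Jrho}
\iint_{I\times B(x_0,3R)}J\,(\sigma*\rho_{\zeta'})\lessapprox M .
\end{equation}

The region $J\lesssim N^{-3}$ is harmless, since there $e^{3/4}\lesssim N^{-9/4}$. Elsewhere we use $e^{3/4}\le J+J^{-1/3}e$ and decompose dyadically in $J$. By \eqref{eq:Jrho}, it suffices to prove
\begin{equation}\label{eq:level}
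\iint_{\mathcal Z\cap\{J\le\lambda^3\}}e|f|^2\lessapprox\lambda M .
\end{equation}
For $\lambda\gtrapprox1$ this follows from \eqref{eq:eJ} and \eqref{eq:Jrho}, and for $|I|\le1/\lambda$ from \eqref{eq:eJ} alone. We may therefore assume that $\lambda$ is one of the scales in Definition \ref{def:regular}, that it is small compared with $\kappa$, and that $|I|>1/\lambda$.

\emph{Step 2: One cube.} Partition $I\times\R^2$ into boxes $Q$, each the product of an interval $I_Q$ with $1/(2\lambda)\le|I_Q|\le1/\lambda$ and a square of side $1/\lambda$. Call $Q$ good if it contains a point $(t_Q,x_Q)\in\mathcal Z$ with $J\le\lambda^3$. For a good $Q$ let $d_p=|p(t_Q)-x_Q|$ and
\[
\mathcal P_Q=\{p:d_p\le4/\lambda\},\qquad E_Q=\pi(\mathcal P_Q)\lesssim\lambda^2 .
\]
By \eqref{eq:eJ} we may discard the boxes with $E_Q=0$. Define
\[
\varrho(t,x)=\sup\big\{d:\pi\{|p(t)-x|<d\}\le\lambda\big\}\in[0,\infty].
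\]
This function is either identically infinite or $1$-Lipschitz in $t$ and in $x$. Moreover $J\ge\lambda/(1+\varrho)$, so $\varrho\ge\lambda^{-2}/2$ on good boxes. Let $\pi_Q$ be the restriction of $\pi$ to $\{d_p<\varrho(t_Q,x_Q)\}$. Its mass is at most $\lambda$.

With a large absolute constant $C_2$, let $\mathcal C_p$ be the set of frequencies which lead from $Q$ to $p$. That is, $\mathcal C_p$ consists of all $\xi\in B(\xi_*,\kappa)$ such that
\[
|x_Q+2(t-t_Q)\xi-p(t)|\le C_2\big(\lambda^{-1}+\lambda|t-t_Q|\big)\quad\text{for some }t\in I .
\]
We claim that $\mathcal C_p$ satisfies \eqref{eq:chain} with $\tau=C\tau_p$, where $\tau_p=\lambda+(1+\lambda d_p)^{-1}$. This is trivial if $\lambda d_p\lesssim1$. Otherwise translate $(t_Q,x_Q)$ to the origin, and let $\xi,\xi'\in\mathcal C_p$ correspond to times $t,t'$. Since $|\dot p|\le\kappa$, we have $|t|\sim|t'|\sim d_p$. Hence $\xi=p(t)/(2t)+O(\tau_p)$, and likewise for $\xi'$. With $\theta=(t'-t)/t$,
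\[
\xi-\xi'=\frac{p(t)-p(t')}{2t}+\theta\,\frac{p(t')}{2t'}+O(\tau_p)=\theta\big(\xi_*+O(\kappa)\big)+O(\tau_p).
\]
Thus $|\xi|^2-|\xi'|^2=\theta(2+O(\kappa))+O(\tau_p)$, and the claim follows. Note also that
\begin{equation}\label{eq:thickness}
\int\tau_p\,d\pi_Q\le\lambda^2+\lambda^{-1}J(t_Q,x_Q)\le2\lambda^2 .
\end{equation}

Let $w_Q(\xi)=\pi_Q\{p:\xi\in\mathcal C_p\}$. It is at least $E_Q$ on $B(\xi_*,\kappa)$. If $\hat g$ is supported in this ball, then $\hat g=\int1_{\mathcal C_p}w_Q^{-1}\hat g\,d\pi_Q(p)$. Lemma \ref{lem:restriction}, the Cauchy--Schwarz inequality and \eqref{eq:thickness} give
\begin{equation}\label{eq:weighted}
\|g\|_*^2\lessapprox\Big(\int\tau_p^{1/2}\big\|1_{\mathcal C_p}w_Q^{-1}\hat g\big\|_{L^2}\,d\pi_Q\Big)^2\lesssim\lambda^2\int\frac{|\hat g|^2}{w_Q}\,d\xi .
\end{equation}

Let $\psi_Q=\psi(\lambda(x-x_Q))$, where $\psi$ is a Schwartz function with Fourier support in $B(0,1)$ and $|\psi|\ge1$ on $B(0,2)$. We apply Duhamel's formula to $\psi_Qf$, average over the initial time in $I_Q$, and use \eqref{eq:eJ}. This gives
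\[
\iint_{Q\cap\mathcal Z}e|f|^2\lesssim E_Q\Big(\int_{I_Q}\lambda\|\psi_Qf\|_*+\|\LL(\psi_Qf)\|_*\,dt\Big)^2 .
\]
Here $\LL(\psi_Qf)=\psi_Q\LL f+2\nabla\psi_Q\cdot\nabla f+(\Delta\psi_Q)f$. For $\psi_Q\LL f$ we use $\|\cdot\|_*\lesssim\|\cdot\|_{L^2}$. In all other terms we write $f=\sum_\vt\square_\zeta U_\vt$ at scale $\lambda$ and use \eqref{eq:weighted}. The piece of $\psi_Qf$, $\lambda^{-1}\nabla\psi_Q\cdot\nabla f$ or $\lambda^{-2}(\Delta\psi_Q)f$ belonging to $\vt$ has Fourier support in $B(\vt,3\lambda)$. Its squared $L^2$ norm is $O(\lambda^{-2}\rho_\vt(t,x_Q))$. Let $w_{Q,\vt}$ be the infimum of $w_Q$ on $B(\vt,3\lambda)\cap B(\xi_*,\kappa)$. We obtain
\begin{equation}\label{eq:cube}
\iint_{Q\cap\mathcal Z}e|f|^2\lessapprox\lambda^3\sum_\vt\frac{E_Q}{w_{Q,\vt}}\iint_Q\rho_\vt+\lambda\iint_{I_Q\times\R^2}|\psi_Q\LL f|^2,
\end{equation}
where $\vt$ runs over the points with $\square_\zeta\square_\vt\ne0$. The sum of the last term over all good $Q$ is $\lessapprox\lambda M$.

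\emph{Step 3: Summation along curves.} Let $\nu_\vt$ be the measure of $\rho_\vt$, restricted to the curves which meet $B(x_0,2R)$. Say that $\gamma$ visits $Q$ if $(t,\gamma(t))\in Q$ for some $t\in I_\gamma$. Then $\lambda\iint_Q\rho_\vt\le\nu_\vt\{\gamma\text{ visits }Q\}$. We claim that every curve of $\nu_\vt$ satisfies
\begin{equation}\label{eq:along}
\sum_{Q\text{ good},\ \gamma\text{ visits }Q}\frac{E_Q}{w_{Q,\vt}}\lesssim1+\lambda^{-1}\int_{I_\gamma}J(t,\gamma(t))\,dt .
\end{equation}

Cover the times at which $\gamma$ visits good boxes, greedily from the left, by nonoverlapping intervals $[t_j,t_j+\varrho_j/100]$. Here $t_j$ is the infimum of the visiting times not yet covered, and $\varrho_j=\varrho(t_j,\gamma(t_j))\ge\lambda^{-2}/2$. On the $j$th interval $\varrho(t,\gamma(t))$ differs from $\varrho_j$ by at most $\varrho_j/25$, so $J\gtrsim\lambda/\varrho_j$ along $\gamma$. Each interval except the last thus contributes at least $c\lambda$ to $\int_{I_\gamma}J$. The number of intervals is therefore bounded by the right side of \eqref{eq:along}.

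Let $\mathcal G$ be the family of good boxes visited during one of the intervals. Take $Q,Q'\in\mathcal G$ and $p\in\mathcal P_{Q'}$. Then
\[
|p(t_Q)-x_Q|\le\varrho_j/25+C/\lambda<\varrho(t_Q,x_Q),
\]
so $p$ is counted in $\pi_Q$; if $\varrho=\infty$ this is automatic. For $\xi\in B(\vt,3\lambda)$ we have $|\dot\gamma-2\xi|\le C\lambda$. Choosing $t=t_{Q'}$, we see that the set $\mathcal C_p$ associated with $Q$ contains $B(\vt,3\lambda)\cap B(\xi_*,\kappa)$. Hence
\[
w_{Q,\vt}\ge\pi\Big(\bigcup_{Q'\in\mathcal G}\mathcal P_{Q'}\Big)\gtrsim\sum_{Q'\in\mathcal G}E_{Q'} .
\]
The last inequality holds because $\gamma$ is within $C/\lambda$ of a given $p$ only during a time interval of length $O(1/\lambda)$. So $\mathcal G$ contributes $O(1)$ to the sum, and \eqref{eq:along} follows.

Consequently, the first term of \eqref{eq:cube} sums to at most a constant times
\[
\lambda^2\sum_\vt\int d\nu_\vt+\lambda\iint_{I\times B(x_0,3R)}J\sum_\vt\rho_\vt .
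\]
The first summand is $\lessapprox\lambda^2\cdot M/\lambda$ by Definition \ref{def:regular}. By \eqref{eq:bessel} we have $\sum_\vt\rho_\vt\lesssim\sum_{\zeta'}\phi_\lambda*\rho_{\zeta'}$, with $O(1)$ neighbors $\zeta'$ of $\zeta$. So \eqref{eq:Jrho} shows that the second summand is $\lessapprox\lambda M$. This proves \eqref{eq:level}.
\end{proof}

\section{Frequency Localization via Induction on Time Scales}\label{sec:induction}

We now show that, after scaling, a small local energy transfers almost no mass to frequency one during a time $O(N^2)$.

\begin{proposition}\label{prop:main}
Let $0<\delta\le1/4$. There are $0<\eps\le\delta/8$ and $K_0>0$, depending only on $\delta$, with the following property. Let $\eta=N^{-\delta}$ and $0<M\le\eta$. Let $u$ and $b$ be defined on $[0,T']\times\R^2$ with $T'\lesssim N^2$. Assume that they have Fourier supports in $|\xi|\le2H$ and $|\xi|\le K_0$ respectively, and that
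\[
\LL u=\NN(u)+E,\qquad\LL b=\NN(b)+r .
\]
Assume further that at all times
\begin{gather}
\|\nabla(u-b)\|^2_{L^2_R}+\|u-b\|^4_{L^4_R}+N^{-2}\|u-b\|^2_{L^2_R}\lesssim\eta,\label{eq:h1}\\
N^2\|r\|^2_{L^2_R}+N^4\|\nabla r\|^2_{L^2_R}\lesssim\eta,\qquad N|b|+N^2|\nabla b|+N^3(|b_t|+|r|)\lesssim1,\label{eq:h2}\\
\|P_{>K_0}u\|^2_{L^2_R}\lesssim M,\qquad|E|\le N^{-50}M^{1/2}.\label{eq:h3}
\end{gather}
Then, for large $N$ and all $t\in[0,T']$,
\[
\|P_1u(t)\|^2_{L^2_R}\lesssim\|P_{>1/32}u(0)\|^2_{L^2_R}+\eta^{1/2}M .
\]
\end{proposition}

\subsection{The induction hypothesis}

Let $K\ge K_0$ be dyadic with $L:=C_0K\le1/2$. Put
\[
\ell=P_{\le K}u,\qquad v=P_{>K}u,\qquad a=|\ell|+|\nabla\ell|^{1/2}+N^{-1}.
\]
Call $\zeta\in(K/C_0)\Z^2$ \emph{fast} if $|\zeta|\ge C_1K$. We say that $\mathbf H(K)$ holds on $I$ if, uniformly in $y,y'$ and $\sigma$,
\begin{align}
\big[a^3|v^y_\zeta|^2\big]&\lessapprox\eta^{3/4}M\quad\text{for fast }\zeta,\label{eq:E1}\\
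\big[(\sigma*|v_{\zeta'}|^2)^{3/4}|v_\zeta|^2\big]&\lessapprox\eta^{3/4}M\quad\text{for }|\zeta-\zeta'|\ge C_1K,\label{eq:E2}\\
\big[|\nabla(v^y\overline{v^{y'}})||v|^2\big]+\big[|v|^6\big]&\lessapprox\eta M .\label{eq:E3}
\end{align}
By Bernstein's inequality, $a\lesssim\eta^{1/4}$ and $|v|+|\nabla v|\lessapprox M^{1/2}$. Hence $\mathbf H(K_0)$ holds on all intervals of length at most $1$.

We write $\OO(f_1,\dots,f_n)$ for any function whose modulus is
\[
\lessapprox\int\prod_i|f_i(t,x-y_i)|\,d\sigma(y_1,\dots,y_n)
\]
for some probability measure $\sigma$. Multipliers with integrable kernels preserve this class, and derivatives cost a power of $H$. Let $\ff=\sum_{\zeta\text{ fast}}|v_\zeta|$. Every smooth projection of $u$ to frequencies at least $L/1000$ is $\OO(\ff)$.

\begin{lemma}\label{lem:products}
Assume $\mathbf H(K)$ on $I$. Let $|\zeta_1+\zeta_2-\zeta_3|\le10K$ and $\max_i|\zeta_i|\ge L/4$. Then
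\[
[\OO(a,a^2,\ff,\ff)]+[\OO(u,u,u,u,\ff,\ff)]+[\OO(a,v_{\zeta_1},v_{\zeta_2},v_{\zeta_3})]\lessapprox\eta^{3/4}M .
\]
This remains true if $A_\mu$ is applied to one of the factors $\ff$ or $v_{\zeta_i}$.
\end{lemma}
\begin{proof}
The first two bounds follow from Young's inequality, \eqref{eq:E1} and \eqref{eq:E3}, because $|u|^4\lesssim a^3+|v|^4$ and $\ff=\OO(v)$.

For the third, we claim that one of the $\zeta_i$ has distance at least $C_1K$ from the other two, and that these two are fast. If $|\zeta_1|,|\zeta_2|\ge L/100$, take $i=3$. If $|\zeta_1|<L/100$, then $|\zeta_2|,|\zeta_3|\ge L/5$ and we take $i=1$. The case $|\zeta_2|<L/100$ is symmetric. Let $g$ be the factor belonging to $\zeta_i$ and let $f,f'$ be the other two. Then
\[
a|g||f||f'|\le(a^3+|g|^{3/2})(|f|^2+|f'|^2),
\]
and \eqref{eq:E1}, \eqref{eq:E2} apply. These estimates allow arbitrary translates and averages of $|g|^2$, $|f|^2$ and $|f'|^2$, which gives the last statement.
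\end{proof}

\subsection{High frequencies}

The term $\ell^2\bar v$ in the nonlinearity is neither a potential term nor integrable against $v$. We remove it by a normal form. Let
\[
h=P_{>L/16}u,\qquad\beta=-\tfrac12\Delta^{-1}P_{>L/8}(\ell^2\bar h),\qquad U=(h+\beta,\beta).
\]
At all times $\|h\|^2_{L^2_R}\lesssim M$ and $\|\beta\|^2_{L^2_R}\lesssim\eta M$. Also $P_{>L}(U^1-U^2)=P_{>L}u$.

\begin{lemma}\label{lem:fast}
Assume $\mathbf H(K)$ on $I$. For all dyadic $\mu\in[1/N,K]$,
\[
\big[|\LL U|^2\big]+\mu\Big[\sum_{\vt\in\mu\Z^2,\ |\vt|\ge L/2}|\imag(\bar U_\vt\cdot\LL U_\vt)|\Big]\lessapprox\eta^{3/4}M .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:h3}, the terms containing $E$ contribute at most $N^{-30}M$, and we omit them. Since $P_{>L/16}\NN(P_{\le L/128}u)=0$, we have $\LL h=\OO(u,u,\ff)$. From $i\bar h_t=\Delta\bar h-\overline{\LL h}$ we get
\begin{gather*}
\LL\beta=-P_{>L/8}(\ell^2\bar h)-\tfrac12\Delta^{-1}P_{>L/8}\mathcal R,\\
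\mathcal R=i\partial_t(\ell^2)\bar h-\Delta(\ell^2)\bar h-2\nabla(\ell^2)\cdot\nabla\bar h-\ell^2\overline{\LL h}.
\end{gather*}
Since $i\ell_t=-\Delta\ell+P_{\le K}\NN(u)$,
\begin{equation}\label{eq:remainder}
\mathcal R=\OO(\ell,\nabla\ell,\ff)+\OO(u,u,u,u,\ff).
\end{equation}
As $|u|\lessapprox1$, both $\beta$ and $\LL U$ are $\OO(u,u,\ff)$. Lemma \ref{lem:products} gives $[|\beta|^2]+[|\LL U|^2]\lessapprox\eta^{3/4}M$. By \eqref{eq:bessel}, the same bound holds for $[\sum_\vt|\beta_\vt||\LL U_\vt|]$.

It remains to treat $\imag(\bar h_\vt\LL(h+\beta)_\vt)$. For $|\vt|\ge L/2$ we have $h_\vt=v_\vt$. The operator $\square_\vt$ annihilates $\NN(\ell)$, and also every product of $v-h$ or its conjugate with two factors $\ell$ or $\bar\ell$. Hence
\[
\LL(h+\beta)_\vt=\square_\vt\Big(2|\ell|^2h+|v|^2v+\big(2\ell|v|^2+\bar\ell v^2\big)-\tfrac12\Delta^{-1}P_{>L/8}\mathcal R\Big).
\]
The first two terms are handled by \eqref{eq:leakB}, combined with $|\nabla|\ell|^2|\lesssim a^3$ and \eqref{eq:E1} for the first, and with \eqref{eq:E3} for the second. For the last term use \eqref{eq:leakA}, \eqref{eq:remainder} and Lemma \ref{lem:products}.

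In the third term, decompose both factors $v$, as well as the $v$ in $v_\vt$, into the pieces $v_\zeta$. There are $\lessapprox1$ triples. Those which contribute satisfy, after relabeling, the assumptions of Lemma \ref{lem:products}. For each of them we apply \eqref{eq:leakA} and that lemma.
\end{proof}

\subsection{Low frequencies}

Let $P=P_{\le L}$, $w=Pu$ and $z=w-b=P(u-b)$. With $\Phi$, $W$, $Y$, $Z$ as in Lemma \ref{lem:energy}, put
\[
e=\phi_K*(|\nabla z|^2+\Phi),\qquad q=2\phi_K*\imag(Z\nabla\bar z),\qquad S=\partial_te+\dive q .
\]
By \eqref{eq:bernstein}, \eqref{eq:h1} and \eqref{eq:h2},
\begin{equation}\label{eq:dominate}
\|e(t)\|_{L^1_R}\lesssim\eta,\qquad|\nabla w|^2+|w|^4\lesssim e+N^{-4}.
\end{equation}

\begin{lemma}\label{lem:slow}
For large $N$ we have $|q|\le C_*Le$. If $\mathbf H(K)$ holds on $I$, then
\[
[S]\lesssim N^{-2}|I|\eta+H^C\eta^{7/4}.
\]
\end{lemma}
\begin{proof}
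We have $\phi_K*|\Delta z|^2\le CL^2\phi_K*|\nabla z|^2$ with an absolute constant. Moreover $|W|\le C(|z|+|b|)\Phi^{1/2}\le L\Phi^{1/2}$ for large $N$. This gives the flux bound.

Lemma \ref{lem:energy} applies with $F=G+PE-r$, where $G=P\NN(u)-\NN(Pu)$. The contribution of $E$ is at most $N^{-30}$. By \eqref{eq:h2}, the terms containing $r$ or $b_t$ are bounded by a constant times
\[
N^{-2}\big(|\nabla z|^2+|z|^4+N^{-2}|z|^2\big)+|r|^2+N^2|\nabla r|^2,
\]
so they contribute $O(N^{-2}|I|\eta)$. It remains to show that
\[
\big[\phi_K*\imag(\bar WG+\nabla\bar z\cdot\nabla G)\big]\lessapprox\eta^{3/4}M .
\]
We use repeatedly that convolution with $\phi_K$ removes all frequencies above $K$.

The expression $G$ vanishes if $u$ is replaced by $P_{\le L/8}u$. So $\bar WG$ is a sum of sextic terms, each with a factor of frequency at least $L/8$. If the other five factors have frequencies at most $L/64$, the term is removed by $\phi_K$. Therefore $\phi_K*(\bar WG)=\OO(u,u,u,u,\ff,\ff)+\OO(a,a^2,\ff,\ff)$, where the second summand accounts for $\NN(b)$. Lemma \ref{lem:products} applies.

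For the quartic term write $z=(\ell-b)+Pv$ and $G=G_1+G_2+G_3$, where $G_j$ has degree $j$ in $v$. There are three kinds of contributions.

(i) We have $G_1=2(P(|\ell|^2h)-|\ell|^2Ph)+(P(\ell^2\bar h)-\ell^2P\bar h)$, since $v-h$ drops out of these commutators. By the fundamental theorem of calculus, $\nabla G_1=\OO(a,a^2,\ff)$. The frequencies of $G_1$ are at least $L/16-4K$. In $\phi_K*(\nabla\bar z\cdot\nabla G_1)$ we may thus replace $z$ by $P_{>L/64}z=\OO(\ff)$, and Lemma \ref{lem:products} applies.

(ii) In $\nabla(\bar\ell-\bar b)\cdot\nabla G_2$, $\nabla(\bar\ell-\bar b)\cdot\nabla G_3$ and $\nabla P\bar v\cdot\nabla G_2$, decompose every $v$ into the pieces $v_\zeta$. A term of $G_2$ or $G_3$ vanishes unless it contains some $|\zeta|\ge L/4$. After convolution, the signed sum of all $\zeta$ must have modulus at most $10K$. So the first product gives $\OO(a,a^2,\ff,\ff)$. The other two give terms $\OO(a,v_{\zeta_1},v_{\zeta_2},v_{\zeta_3})$ as in Lemma \ref{lem:products}.

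(iii) Finally,
\[
\nabla G_3=(|v|^2-|Pv|^2)\nabla Pv+\big(\nabla P(|v|^2v)-|v|^2\nabla Pv\big)-(\nabla|Pv|^2)Pv .
\]
The first summand does not contribute to $\imag(\nabla P\bar v\cdot\nabla G_3)$. The second is $\OO(\nabla|v|^2,v)$. In the third, $|Pv|^2$ is an integrable superposition of products $v^y\overline{v^{y'}}$. Hence \eqref{eq:E3} applies to both.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}

Choose $\eps=c\delta$, with $c\le1/8$ so small that $H^C\le\eta^{-1/4}$ for the absolute exponents $C$ in Lemmas \ref{lem:fast} and \ref{lem:slow}. This determines $\kappa$ and $C_0$. Let $n=\lceil12/\delta\rceil$ and $K_j=C_0^{j-n-1}/2$, which also defines $K_0$. We show by induction on $0\le j\le n$ that $\mathbf H(K_j)$ holds on all intervals $I\subset[0,T']$ with $|I|\le\eta^{-j/4}$. The case $j=0$ was noted above.

Let $K=K_j$, $L=K_{j+1}$ and $|I|\le\eta^{-(j+1)/4}$. Divide $I$ into $O(\eta^{-1/4})$ intervals on which $\mathbf H(K)$ holds. The functions $U$ and $e$ do not depend on the subinterval, so we can add the estimates of Lemmas \ref{lem:fast} and \ref{lem:slow}. We find that $U$ is an $L$-regular wave of mass $M$ on $I$, and that $[S]_I\lesssim\eta$. No power of $H$ is left in these bounds, so the exponents do not accumulate during the induction.

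Now we apply Section \ref{sec:waves} with $L$ in place of $K$. Proposition \ref{prop:self} gives \eqref{eq:E3}. Proposition \ref{prop:key}, applied to the translates of $e/\eta$ with $\xi_0=0$, gives \eqref{eq:E1} by \eqref{eq:dominate}. Here the constant $N^{-4}$ contributes $N^{-3}|I|M\lesssim M/N$. The same proposition, applied to $\sigma*\rho_{\zeta'}/M$ with $\xi_0=\zeta'$, gives \eqref{eq:E2}, since $M\le\eta$. So $\mathbf H(L)$ holds on $I$.

Since $\eta^{-n/4}\ge N^3$, $\mathbf H(K_n)$ holds on all of $[0,T']$. Apply Lemma \ref{lem:fast} on this interval with $L=1/2$ and $\mu=K_n$. By \eqref{eq:mass} and Lemma \ref{lem:curves}, for $|\vt|\ge1/4$,
\[
\|\rho_\vt(t)\|_{L^1_R}\lesssim\|U(0)\|^2_{L^2_R}+\eta^{1/2}M\lesssim\|P_{>1/32}u(0)\|^2_{L^2_R}+\eta^{1/2}M .
\]
The function $P_1u$ is a sum of $O(1)$ terms $P_1(U^1-U^2)_\vt$ with such $\vt$. \qed

\section{Global Wellposedness}\label{sec:gwp}

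We return to the original variables. The main theorem says that an approximate solution whose error is sparse, but not necessarily small, forces the existence of a true solution.

\begin{theorem}\label{thm:main}
For each $0\le\alpha<2$ there is $s_0=O((2-\alpha)^{-1})$ with the following property. Let $T>0$ and $b\in C^1([0,T],C^{10}_b(\R^2))$. Assume that
\[
r=ib_t+\Delta b-|b|^2b
\]
is $\alpha$-sparse uniformly in $t\in[0,T]$. Let $s\ge s_0$, and let $u_0\in M^s_{\infty,1}(\R^2)$ be such that $u_0-b(0)$ is $\alpha$-sparse. Then $T^*(u_0)>T$. That is, \eqref{eq:NLS} has a unique solution $u\in C([0,T],M^s_{\infty,1})$.
\end{theorem}
\begin{proof}
Let $\omega=\phi((x-x_0)/R)$ with $R\ge1$, so that $|\nabla\omega|\lesssim\omega/R$. If $f\in C^2_b$ is $\alpha$-sparse, integration by parts gives $\int\omega|\nabla f|^2\lesssim\int\omega|f|\lesssim R^{1+\alpha/2}$. Replacing $\alpha$ by $1+\alpha/2$, we may assume that $\alpha\ge1$ and that $\nabla r$ and $\nabla(u_0-b(0))$ are $\alpha$-sparse too.

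Let $\delta=(2-\alpha)/4$, and take $\eps$ and $K_0$ from Proposition \ref{prop:main}. Put $m=100/\eps$ and $s_0=m+3$. For a large dyadic $N_0$ and dyadic $N\ge N_0$, set
\[
R_N=N^{1+2\eps},\qquad M_N=N_0^{-\delta}(N_0/N)^{2m}\le N^{-\delta}.
\]
Constants may now depend on $u_0$, $b$ and $T$, but not on $N$, $N_0$ or the time $T_1$ below. Since $M_N^{1/2}\ge N^{-m}$,
\begin{equation}\label{eq:data}
\|P_{>N/32}f\|_{L^2_{R_N}}\lesssim N^{2-s}\|f\|_{M^s_{\infty,1}}\le N^{-1}M_N^{1/2}\|f\|_{M^s_{\infty,1}} .
\end{equation}
Hence the function
\[
X(t)=\sup_{N\ge N_0}M_N^{-1}\|P_Nu(t)\|^2_{L^2_{R_N}}
\]
is continuous on $[0,T^*)$, and $X(0)\le1/2$ if $N_0$ is large. Suppose that $X\le1$ on $[0,T_1]$, where $T_1\le T$ and $T_1<T^*$. We will show that $X\le1/2$ there. Fix $N\ge N_0$ and let $N_1=N^{1+\eps}$. By Bernstein's inequality,
\begin{equation}\label{eq:tail}
\|P_{>N_1/8}u(t)\|_{C^2_b}\lesssim\sum_{N'\gtrsim N_1}(N')^3M_{N'}^{1/2}\lesssim N^{-96}M_N^{1/2}.
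\end{equation}

\emph{The local energy.} Let $z=u-b$, take $R=R_N$ in $\omega$, and put
\[
\mathcal E(t)=\sup_{x_0}\int\omega\,\big(|\nabla z|^2+\Phi+|z|^2\big)\,dx .
\]
This is continuous in $t$, and $\mathcal E(0)\lesssim R^\alpha$. By \eqref{eq:tail} and the regularity of $b$, we have $\|P_{>N_1}z\|_{C^2_b}\lesssim N^{-8}$. As long as $\mathcal E\le R^2$, it follows that
\[
\|z\|_{L^\infty}\lesssim N_1^{1/2}\mathcal E^{1/4}+1\lesssim R,\qquad\int\omega\,(|\Delta z|^2+|W|^2)\lesssim R^2\mathcal E+1 .
\]
Use Lemma \ref{lem:energy} with $F=-r$, together with the identity
\[
\partial_t|z|^2+2\dive\imag(\bar z\nabla z)=2\imag\big(\bar z(W-r)\big).
\]
After multiplication by $\omega$ and integration, the flux terms are $O(\mathcal E+1)$, because $|\nabla\omega|\lesssim\omega/R$. The source terms are pointwise $O(|\nabla z|^2+|z|^4+|z|^2+|r|^2+|\nabla r|^2)$. Thus $\mathcal E(t)\lesssim R^\alpha+\int_0^t\mathcal E$. Gronwall's inequality and a continuity argument give, for large $N_0$,
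\begin{equation}\label{eq:localenergy}
\mathcal E(t)\lesssim R_N^\alpha\le N^{2-3\delta},\qquad\|u(t)\|_{L^\infty}\lesssim R_N\qquad(0\le t\le T_1).
\end{equation}

\emph{The mass near frequency $N$.} We claim that
\begin{equation}\label{eq:nearN}
\|P_{>K_0N}u(t)\|^2_{L^2_{R_N}}\lesssim M_N .
\end{equation}
For dyadic pieces of frequency $N'\ge\max(N_0,K_0N)$ this follows from $X\le1$, as a ball of radius $R_N$ is covered by $O(1)$ balls of radius $R_{N'}$. Pieces with $K_0N\le N'<N_0$ occur only if $N\sim N_0$. Then $M_N\sim N^{-\delta}$, while \eqref{eq:localenergy} and the regularity of $b$ bound their mass by $O(N^{-3\delta})$.

\emph{Scaling.} Let $u^N(t,x)=N^{-1}u(N^{-2}t,N^{-1}x)$, and define $b^N$ likewise. This scaling preserves $L^2$ norms, multiplies energies by $N^{-2}$, and turns $R_N$ into $N^{2+2\eps}$. We apply Proposition \ref{prop:main} to $P_{\le H}u^N$ and $P_{\le K_0/2}b^N$, with $M=M_N$ and $T'=N^2T_1$.

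In the original variables, the truncation of $b$ changes $b$ and $r$ by $O(N^{-7})$ in $C^1_b$. So \eqref{eq:h1} follows from \eqref{eq:localenergy}, and \eqref{eq:h2} from the assumptions on $b$. The first part of \eqref{eq:h3} is \eqref{eq:nearN}. The error $E=P_{\le H}\NN(u^N)-\NN(P_{\le H}u^N)$ vanishes if $u^N$ is replaced by $P_{\le H/8}u^N$. By \eqref{eq:tail} and \eqref{eq:localenergy}, it is therefore $O(N^{-90}M_N^{1/2})$. The proposition and \eqref{eq:data} now give
\[
\|P_Nu(t)\|^2_{L^2_{R_N}}\lesssim(N^{-2}+N^{-\delta/2})M_N .
\]
For large $N_0$ this means $X\le1/2$ on $[0,T_1]$.

Thus $X\le1$ and \eqref{eq:localenergy} hold on all of $[0,T]\cap[0,T^*)$. The first bound controls $P_{>N_0}u$ in $C^3_b$. The second, with $N=N_0$, controls $P_{\le N_0}u$ in $C^3_b$. So $u$ is bounded in $M^0_{\infty,1}$, and Lemma \ref{lem:local} gives $T^*>T$.
\end{proof}

\begin{corollary}\label{cor:lifespan}
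Let $0\le\alpha<2$ and $s\ge s_0$. If $u_0,\tilde u_0\in M^s_{\infty,1}(\R^2)$ and $u_0-\tilde u_0$ is $\alpha$-sparse, then $T^*(u_0)=T^*(\tilde u_0)$.
\end{corollary}
\begin{proof}
For $T<T^*(\tilde u_0)$, the solution with datum $\tilde u_0$ is an admissible $b$ with $r=0$. Then exchange the roles of the two data.
\end{proof}

\begin{corollary}\label{cor:global}
Let $0\le\alpha<2$ and $s\ge s_0$. Let $\Sigma\subset\R^2$ be a closed set whose closed unit neighborhood $\Sigma_1$ satisfies $|\Sigma_1\cap B(x_0,R)|\le CR^\alpha$ for all $x_0$ and $R\ge1$. Let $g_1,\dots,g_k\in C^\infty_b(\R^2)$, each periodic with respect to some lattice or a function of one linear coordinate. Let $g$ vanish on $\Sigma$ and agree with one of the $g_j$ on each component of $\R^2\setminus\Sigma$. If $u_0\in M^s_{\infty,1}(\R^2)$ and $u_0-g$ is $\alpha$-sparse, then \eqref{eq:NLS} has a unique global solution $u\in C(\R,M^s_{\infty,1})$.
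\end{corollary}
\begin{proof}
Each $g_j$ generates a global solution $u_j\in C^1(\R,C^{10}_b)$. For periodic data this is global wellposedness in all $H^s$, $s\ge1$, on compact surfaces \cite{BGT}. For functions of one variable it is global wellposedness in $C^\infty_b(\R)$, see \cite{KWXZ,Klaus2}.

Let $\Omega_j$ be the union of the components assigned to $g_j$. Let $\chi_j$ be the convolution of $1_{\Omega_j}$ with a mollifier supported in the unit ball, and put $b=\sum_j\chi_ju_j$. Near each point outside $\Sigma_1$, one $\chi_j$ equals $1$ and the others vanish. Hence $r$ and $g-b(0)$ are bounded and vanish outside $\Sigma_1$, so they are $\alpha$-sparse. Theorem \ref{thm:main} applies for every $T$. Negative times follow by complex conjugation.
\end{proof}

\begin{remark}
By H\"older's inequality, every function in $L^p(\R^2)$ with $2\le p<\infty$ is $(2-4/p)$-sparse. So Corollary \ref{cor:global} allows arbitrary perturbations in $M^s_{p,1}(\R^2)$ with $p<\infty$ and $s$ large. The assumption $\alpha<2$ provides the gain $\eta=N^{-\delta}$, which lets the induction of Section \ref{sec:induction} reach the time $N^2$ in a bounded number of steps. For $\alpha=2$ this gain disappears. We do not know whether every datum in $C^\infty_b(\R^2)$ has a global solution.
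\end{remark}

\end{document}
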